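\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the cup-length estimate for leaf-wise intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We deduce the Albers--Momin lower bound for the number of leaf-wise intersections from the basic properties of ordinary Hamiltonian spectral invariants, without using the Rabinowitz action functional.
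\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om=d\lambda)$ be an exact symplectic manifold and let $\iota:\Sigma\hookrightarrow M$ be a non-empty closed hypersurface of restricted contact type, which means that $\alpha:=\iota^*\lambda$ is a contact form. The characteristic leaves of $\Sigma$ are the orbits of the Reeb flow $\theta^t$ of $\alpha$. A point $x\in\Sigma$ is a leaf-wise intersection of a Hamiltonian diffeomorphism $\psi$ if $x$ and $\psi(x)$ lie on one leaf. We write $\nu_{\mathrm{leaf}}(\psi)$ for the number of such points. Cohomology is taken with coefficients in $\Z/2$.

\begin{Def}\mbox{}
\begin{enumerate}
\item The relative cup-length $\cl(\Sigma,M)$ is the largest $k\geq0$ such that $\iota^*(a_1\cup\ldots\cup a_k)\neq0$ for some $a_1,\ldots,a_k\in\HH^{\geq1}(M)$.
\item $\wp=\wp(\Sigma,\alpha)\in(0,\infty]$ is the infimum of the periods of those closed Reeb orbits, iterates included, which are contractible in $M$.
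\item $\Ham_c(M)$ is the group of time-one maps of compactly supported Hamiltonians $H:[0,1]\times M\to\R$. The Hofer norm $\|\psi\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all such $H$ generating $\psi$.
\item $M$ is convex at infinity if, outside a compact set, it is symplectomorphic to the positive half of the symplectization of a closed contact manifold.
\end{enumerate}
\end{Def}

\begin{Theorem}[Albers--Momin \cite{AM}]\label{thm:main}
Suppose that $(M,d\lambda)$ is convex at infinity. Then every $\psi\in\Ham_c(M)$ with $\|\psi\|<\wp(\Sigma,\alpha)$ satisfies
\begin{equation}
\nu_{\mathrm{leaf}}(\psi)\geq\cl(\Sigma,M)+1\;.
\end{equation}
\end{Theorem}

\begin{Rmk}
The problem goes back to Moser \cite{Mos}. Albers and Frauenfelder \cite{AF} found one leaf-wise intersection when $\|\psi\|<\wp$. Both \cite{AF} and \cite{AM} assume that $\Sigma$ is bounding, which we do not need.
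\end{Rmk}

\begin{Rmk}
The proof in \cite{AM} studies gradient flow lines of the Rabinowitz action functional. It requires a compactness theorem controlling the Lagrange multiplier, Morse--Bott moduli spaces and their abstract perturbations, chain-level cohomology operations, and an analysis of breaking. Albers and Hein \cite{AH} developed this scheme into a general method, which for translated points yields a bound by the cup-length of $\Sigma$ itself.

None of these steps occurs below. Floer theory enters only through Theorem \ref{thm:spectral}, a list of standard properties of spectral invariants in which no hypersurface appears. The rest of the proof uses Sard's theorem, the intermediate value theorem and convergent subsequences of points.
\end{Rmk}

\begin{Rmk}
We borrow two ideas. The first is to compose $\psi$ with the flow of a thin bump function along $\Sigma$, to follow an action selector, and to bound the Reeb time by the action. This is how Hofer \cite{Hof}, Ginzburg \cite{Gin} and G\"urel \cite{Gur} produce one leaf-wise intersection, and \cite{Gur} is the work closest to ours. The second is to separate two spectral invariants by the triangle inequality and a function that is constant near the fixed points, as in Howard \cite{How} and Buhovsky--Humili\`ere--Seyfaddini \cite{BHS}. Gong \cite{Gon} has used spectral invariants to give a short proof of a Lagrangian cup-length estimate.

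What we add is a way of counting. We fix a single generic action level and let the bump grow. Each of $\cl(\Sigma,M)+1$ spectral invariants reaches this level at some height of the bump. These heights stay apart as the width of the bump tends to zero, and their limits determine distinct leaf-wise intersections.
\end{Rmk}

\section{Leaf-wise intersections and the Hamiltonian action}

It suffices to treat a component of $M$ that realizes the relative cup-length, so we take $M$ connected. Fix a Hamiltonian $H$ generating $\psi$ such that
\begin{equation}\label{eqn:E}
E_+-E_-<\wp,\qquad\text{where}\quad E_-:=\int_0^1\min H_t\,dt,\quad E_+:=\int_0^1\max H_t\,dt\;.
\end{equation}
Cutting off the cylindrical end far from $\Sigma$ and from the support of $H$ affects none of $\cl(\Sigma,M)$, $\wp$ and $\nu_{\mathrm{leaf}}(\psi)$. Hence from now on $M$ is compact with non-empty convex boundary, and Hamiltonians are supported in its interior unless stated otherwise.

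The flow $\phi_G^t$ of a Hamiltonian $G$ is generated by the vector field with $\om(X_{G_t},\cdot)=dG_t$. For $\phi=\phi^1_G$ and any $x\in M$ we put
\begin{equation}
\A_\phi(x):=\int_0^1\big(\lambda(X_{G_t})+G_t\big)\big(\phi_G^t(x)\big)\,dt\;.
\end{equation}
By Cartan's formula, $\A_\phi$ is the primitive of $\phi^*\lambda-\lambda$ that vanishes near $\p M$. Thus it depends only on $\phi$, and
\begin{equation}\label{eqn:cocycle}
\A_{\phi\circ\phi'}=\A_\phi\circ\phi'+\A_{\phi'}\;.
\end{equation}
Moving $x$ to $\p M$ shows that the homotopy class with fixed ends of the path $t\mapsto\phi_G^t(x)$ also depends only on $\phi$. For a composition it is the class of the concatenated paths.

\begin{Def}
A fixed point $x$ of $\phi$ is contractible if this path is a contractible loop in $M$. Its action is $\A_\phi(x)$. The set of actions of contractible fixed points is denoted by $\Spec(\phi)$.
\end{Def}

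We recall the following well-known fact.

\begin{Lemma}\label{lem:sard}
$\Spec(\phi)$ has measure zero.
\end{Lemma}

\begin{proof}
In a chart near a fixed point consider $B(x):=\A_\phi(x)-\lambda_x(\phi(x)-x)$. At every fixed point in its domain we have $B=\A_\phi$ and $dB=(\phi^*\lambda-\lambda)-\lambda\circ(d\phi-\mathrm{id})=0$. Now cover the fixed point set by finitely many such domains and apply Sard's theorem.
\end{proof}

\begin{Def}
Let $x$ be a leaf-wise intersection of $\psi$. We call $\eta\in\R$ a closing time of $x$ if $\theta^\eta(\psi(x))=x$ and the loop formed by $\phi_H^t(x)$ and this Reeb trajectory is contractible in $M$. We set
\begin{equation}
\Sl:=\{\A_\psi(x)+\eta\mid x\text{ is a leaf-wise intersection with closing time }\eta\}\;.
\end{equation}
\end{Def}

\begin{Lemma}\label{lem:count}
If $\nu_{\mathrm{leaf}}(\psi)$ is finite, then $\Sl$ is countable and $\nu_{\mathrm{leaf}}(\psi)\geq\#\big(\Sl\cap[E_-,E_+]\big)$.
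\end{Lemma}

\begin{proof}
Let $\eta<\eta'$ be closing times of the same point $x$. The two contractible loops differ by a closed Reeb orbit of period $\eta'-\eta$. This orbit is then contractible too, so $\eta'-\eta\geq\wp>E_+-E_-$. Hence $x$ contributes at most countably many numbers to $\Sl$, and at most one of them lies in $[E_-,E_+]$.
\end{proof}

The Liouville flow identifies a neighborhood of $\Sigma$ with $(1-\eps_0,1+\eps_0)\times\Sigma$, for some $0<\eps_0<1$, in such a way that $\Sigma=\{r=1\}$ and $\lambda=r\alpha$, where $r$ is the first coordinate. Let $\chi(u):=\exp\big(-u^2/(1-u^2)\big)$ for $|u|<1$ and $\chi(u):=0$ otherwise. The only critical values of $\chi$ are $0$ and $1$. For $0<\eps<\eps_0$ we define
\begin{equation}
K_\eps:=\chi\Big(\frac{r-1}{\eps}\Big):M\to[0,1]\;,
\end{equation}
extended by zero. Its Hamiltonian vector field is $-\p_rK_\eps$ times the Reeb vector field. So on the level $r=1+\eps u$, $|u|\leq1$, we have
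\begin{equation}\label{eqn:bump}
\phi^s_{K_\eps}(r,z)=\big(r,\theta^\eta(z)\big),\qquad \A_{\phi^s_{K_\eps}}(r,z)=r\eta+s\chi(u),\qquad\text{where}\quad\eps\eta=-s\chi'(u)\;.
\end{equation}
Given an autonomous Hamiltonian $f:M\to[0,1]$, to be chosen in Section \ref{sec:proof}, we set
\begin{equation}
\psi_{\eps,s,\tau}:=\phi^s_{K_\eps}\circ\psi\circ\phi_f^\tau\;.
\end{equation}

\begin{Prop}\label{prop:limit}
Let $\eps_n\to0$, $s_n\to s$ and $\tau_n\to0$. Let $x_n$ be contractible fixed points of $\psi_{\eps_n,s_n,\tau_n}$ whose actions converge to a number $\ell\notin\Spec(\psi)\cup\Sl$. Then a subsequence of $(x_n)$ converges to a leaf-wise intersection of $\psi$, and $\ell-s\in\Sl$.
\end{Prop}

\begin{proof}
We pass to subsequences freely, and we use that a uniform limit of contractible loops is contractible. Let $x_n\to x$ and put $y_n:=\psi(\phi_f^{\tau_n}(x_n))$. Then $y_n\to\psi(x)$ and $\phi^{s_n}_{K_{\eps_n}}(y_n)=x_n$. By \eqref{eqn:cocycle},
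\begin{equation}\label{eqn:limit}
\A_{\phi^{s_n}_{K_{\eps_n}}}(y_n)\longrightarrow\ell-\A_\psi(x)\;.
\end{equation}
If infinitely many $y_n$ were outside the support of $K_{\eps_n}$, then $x$ would be a contractible fixed point of $\psi$ with action $\ell$, contrary to $\ell\notin\Spec(\psi)$.

So $x_n$ and $y_n$ lie on a level $r_n=1+\eps_nu_n$ with $|u_n|\leq1$. Let $\eta_n$ be the Reeb time from \eqref{eqn:bump}. The left-hand side of \eqref{eqn:limit} equals $r_n\eta_n+s_n\chi(u_n)$, so the $\eta_n$ are bounded. Let $\eta_n\to\eta$ and $u_n\to u$. Then $x$ is a leaf-wise intersection with closing time $\eta$, and
\begin{equation}
\ell-s\chi(u)=\A_\psi(x)+\eta\in\Sl\;.
\end{equation}
Since $\ell\notin\Sl$, we have $s\chi(u)\neq0$. On the other hand $s\chi'(u)=-\lim\eps_n\eta_n=0$. Thus $\chi(u)$ is a non-zero critical value of $\chi$, that is, $\chi(u)=1$.
\end{proof}

\section{Spectral invariants}

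Spectral invariants in Hamiltonian Floer homology were constructed by Schwarz \cite{Sch} on closed aspherical manifolds and extended to convex manifolds by Frauenfelder--Schlenk \cite{FS} and Lanzat \cite{Lan1,Lan2}. We quote the following properties.

\begin{Thm}\label{thm:spectral}
Let $(M,d\lambda)$ be compact and connected with convex boundary. There are real numbers $c(a,\phi)$, defined for $0\neq a\in\HH^*(M)$ and $\phi\in\Ham_c(M)$, with these properties.
\begin{enumerate}
\item {\rm(Spectrality)} $c(a,\phi)\in\Spec(\phi)$.
\item {\rm(Continuity)} $\int_0^1\min(G_t-G'_t)\,dt\leq c(a,\phi^1_G)-c(a,\phi^1_{G'})\leq\int_0^1\max(G_t-G'_t)\,dt$.
\item {\rm(Triangle inequality)} $c(a\cup b,\phi\circ\phi')\leq c(a,\phi)+c(b,\phi')$ whenever $a\cup b\neq0$.
\item {\rm(Normalization)} For every autonomous Hamiltonian $F$,
\[
\lim_{\tau\searrow0}\frac{c(a,\phi_F^\tau)}{\tau}=m(a,F):=\sup\big\{t\in\R\;\big|\; a|_{\{F\geq t\}}\neq0\big\}\;.
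\]
\end{enumerate}
\end{Thm}

\begin{Rmk}
For (1)--(3) see \cite[Propositions 2.10 and 2.12]{Lan1}, applied to classes in $\HH_*(M,\p M)\cong\HH^{\dim M-*}(M)$. By exactness the quantum product there is the cup product. A cohomological account for Liouville domains\footnote{Our truncated manifold is one. On the end, where $\om=d(\rho\beta)$ for a contact manifold $(N,\beta)$, write $\lambda=\rho\beta+\mu+dg$ with $\mu$ a closed $1$-form on $N$ and $g$ a function on $M$. The Liouville field $Y$ of $\lambda-dg$ satisfies $d\rho(Y)=\rho+\mu(R_\beta)>0$ for large $\rho$, where $R_\beta$ is the Reeb field. Subtracting $dg$ does not change the action of loops.} is \cite[Section 4.1]{Mai}, where our $c(a,\phi^1_G)$ is written $c(a,-G)$.

Property (4) is a weak form of the usual identification of Floer and Morse theory for small Hamiltonians \cite{SZ,Vit,Rit}. To see this, recall that the invariants are also defined, and satisfy (2), for Hamiltonians that are affine with small negative slope in a collar of $\p M$. Let $F$ be a Morse function of this kind. For small $\tau>0$ the filtered Floer complex of $\tau F$ is the Morse cochain complex of $-F$, compatibly with the identifications of their cohomologies with $\HH^*(M)$. For regular $t$ the generators of action less than $\tau t$ compute $\HH^*(M,\{F\geq t\})$. The spectral invariant, which is the least action level at which $a$ is represented, is therefore $\tau\, m(a,F)$. Both $m(a,F)$ and $c(a,\phi^\tau_F)/\tau$ are $1$-Lipschitz in $F$ for the supremum norm, so (4) follows by approximation.
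\end{Rmk}

Spectrality gives $c(a,\mathrm{id})=0$. Since $\phi^1_{G'}\circ\phi^1_G$ is generated by $G'_t+G_t\circ(\phi^t_{G'})^{-1}$, continuity gives
\begin{equation}\label{eqn:hofer}
\int_0^1\min G_t\,dt\leq c(a,\phi\circ\phi^1_G)-c(a,\phi)\leq\int_0^1\max G_t\,dt\;.
\end{equation}
The same bounds hold for $\phi^1_G\circ\phi=\phi\circ\phi^1_{G\circ\phi}$. In particular, $c(a,\psi_{\eps,s,\tau})$ is non-decreasing and $1$-Lipschitz in each of $s$ and $\tau$.

For $a=1$ the next lemma is a variant of \cite[Lemma 3.1]{Gur}.

\begin{Lemma}\label{lem:bump}
If $\iota^*a\neq0$ and $0<s<(1-\eps)\wp$, then $c(a,\phi^s_{K_\eps})=s$.
\end{Lemma}

\begin{proof}
By \eqref{eqn:hofer} we have $c(a,\phi^s_{K_\eps})\in[0,s]$. Consider a contractible fixed point of $\phi^s_{K_\eps}$. If its orbit is constant, its action is $0$ or $s$. Otherwise $|\eta|\geq\wp$ in \eqref{eqn:bump}, so $|r\eta|>s$ and the action $r\eta+s\chi(u)$ lies outside $[0,s]$. By spectrality, the continuous function $s\mapsto c(a,\phi^s_{K_\eps})/s$ on $(0,(1-\eps)\wp)$ takes values in $\{0,1\}$, so it is constant. Its limit at $s=0$ is $m(a,K_\eps)$, and this equals $1$ because $\{K_\eps\geq1\}=\Sigma$.
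\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Only the case $\nu_{\mathrm{leaf}}(\psi)<\infty$ needs an argument. Let $k:=\cl(\Sigma,M)$ be realized by $a_1,\ldots,a_k\in\HH^{\geq1}(M)$, and put $b_0:=1$ and $b_j:=b_{j-1}\cup a_j$. Then $\iota^*b_j\neq0$ for $j=0,\ldots,k$. By \eqref{eqn:E} and Lemmas \ref{lem:sard} and \ref{lem:count} we can pick a level
\begin{equation}
\ell\in(E_+,E_-+\wp)\setminus\big(\Spec(\psi)\cup\Sl\big)\;.
\end{equation}
The compact interval $I:=[\ell-E_+,\ell-E_-]$ is then contained in $(0,\wp)$.

Choose $f:M\to[0,1]$ supported in a finite disjoint union of open balls and equal to $1$ on an open set $U$ containing all leaf-wise intersections. The classes $a_j$ vanish on this union, so $m(a_j,f)=0$. Every sufficiently small $\delta\in(0,\eps_0)$ has the following properties.
\begin{enumerate}
\item[(a)] $I\subset(0,(1-\delta)\wp)$.
\item[(b)] $c(a_j,\phi_f^\delta)\leq\delta/2$ for $j=1,\ldots,k$.
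\item[(c)] For $\eps\in(0,\delta]$, $s\in I$ and $\tau\in[0,\delta]$, all contractible fixed points of $\psi_{\eps,s,\tau}$ with action in $[\ell,\ell+\delta]$ lie in $U$.
\end{enumerate}
Indeed, (a) is clear and (b) follows from normalization. If (c) failed along a sequence $\delta_n\to0$, Proposition \ref{prop:limit} would produce a leaf-wise intersection in the closed set $M\setminus U$. We fix such a $\delta$.

Let $\eps\in(0,\delta]$ and write $c_j(s,\tau):=c(b_j,\psi_{\eps,s,\tau})$. By (a), Lemma \ref{lem:bump} and \eqref{eqn:hofer},
\begin{equation}\label{eqn:sandwich}
s+E_-\leq c_j(s,0)\leq s+E_+\qquad\text{for all }s\in I\;.
\end{equation}
So $c_j(\cdot,0)$ is at most $\ell$ at the left end of $I$ and at least $\ell$ at the right end. Hence there are $s_j=s_j(\eps)\in I$ with
\begin{equation}\label{eqn:hit}
c_j(s_j,0)=\ell,\qquad j=0,\ldots,k\;.
\end{equation}
We claim that
\begin{equation}\label{eqn:gap}
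s_j\geq s_{j-1}+\delta/2,\qquad j=1,\ldots,k\;.
\end{equation}
For $\tau\in[0,\delta]$ the number $c_j(s_j,\tau)$ lies in $[\ell,\ell+\delta]$. By spectrality and (c), it is the action of a contractible fixed point of $\psi_{\eps,s_j,\tau}$ in $U$. On $U$ the flow of $f$ is stationary and $\A_{\phi_f^\tau}=\tau$. Therefore \eqref{eqn:cocycle} gives
\[
c_j(s_j,\tau)-\tau\in\Spec(\psi_{\eps,s_j,0})\;.
\]
The left-hand side is continuous in $\tau$, hence constant by Lemma \ref{lem:sard}. With the triangle inequality and (b) we obtain
\[
\ell+\delta=c_j(s_j,\delta)\leq c_{j-1}(s_j,0)+c(a_j,\phi_f^\delta)\leq c_{j-1}(s_j,0)+\delta/2\;.
\]
By \eqref{eqn:hit} this says that $c_{j-1}(s_j,0)\geq c_{j-1}(s_{j-1},0)+\delta/2$. Since $c_{j-1}(\cdot,0)$ is non-decreasing and $1$-Lipschitz, \eqref{eqn:gap} follows.

Finally, choose $\eps_n\to0$ such that each $s_j(\eps_n)$ converges to some $\sigma_j\in I$. Because $\delta$ does not depend on $\eps$, \eqref{eqn:gap} gives $\sigma_0<\ldots<\sigma_k$. By \eqref{eqn:hit} and spectrality, $\psi_{\eps_n,s_j(\eps_n),0}$ has a contractible fixed point of action $\ell$. Proposition \ref{prop:limit} and the definition of $I$ now yield
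\[
\ell-\sigma_j\in\Sl\cap[E_-,E_+],\qquad j=0,\ldots,k\;.
\]
These are $k+1$ different numbers, so $\nu_{\mathrm{leaf}}(\psi)\geq k+1$ by Lemma \ref{lem:count}. \qed

\begin{Rmk}
The numbers $E_\pm$ were used only through $0\leq E_+-E_-<\wp$ and \eqref{eqn:sandwich}. By the triangle inequality, \eqref{eqn:sandwich} also holds with $E_+=c(1,\psi)$ and $E_-=-c(1,\psi^{-1})$. Thus Theorem \ref{thm:main} remains true with the Hofer norm replaced by the spectral norm $c(1,\psi)+c(1,\psi^{-1})$.
\end{Rmk}

\end{document}
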